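\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}

\title{Sublinear Distance Labeling by a Greedy Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $D$-preserving distance labeling scheme gives each node of an $n$-node graph a
bit string, so that any distance of at least $D$ can be read off the strings of
its two endpoints. Alstrup, Dahlgaard, Knudsen and Porat [ESA 2016] proved that
$O(\frac nD\log^2 D)$ bits suffice for unweighted graphs, directed or undirected.

We give a short deterministic proof of this theorem. Repeatedly pick the node
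that lies on the most shortest paths still without a hub, and make it their hub.
Two counting steps bound the number of hubs needed by \emph{every} node, so no
nodes or pairs have to be repaired afterwards. The same lemma gives the other
two upper bounds of Alstrup et al.:

\textbf{1.} Exact labels of size $o(n)$ for graphs with $n^{1+o(1)}$ edges,
without a reduction to bounded degree.

\textbf{2.} Labels of size $O\big(\frac nr\cdot\frac{\log^3(r\log n)}{\log n}\big)$
with additive error $r\ge2$ for undirected graphs, without a dominating set.
\end{abstract}

\section{Introduction}

A \emph{labeling scheme}~\cite{KNR} spreads the description of a graph over its
nodes. Each node receives a bit string, its \emph{label}, and a query about two
nodes must be answered from their two labels alone. The \emph{size} of the scheme
is the length of the longest label. Here the query is distance, and all graphs
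are unweighted.

\paragraph{Exact distances}
General graphs need labels of $\Theta(n)$ bits~\cite{GPPR,AGHP}. Gavoille et
al.~\cite{GPPR} asked whether bounded-degree graphs admit shorter ones. Alstrup,
Dahlgaard, Knudsen and Porat~\cite{ADKP} achieved $o(n)$ bits for all graphs with
$n^{1+o(1)}$ edges. For undirected graphs, Gawrychowski, Kosowski and
Uzna\'nski~\cite{GKU} gave a deterministic scheme with a slightly better bound.
It combines balls with evenly spaced breadth-first layers and compresses the
distances along an Euler tour. Both papers first split the nodes of high degree
using edges of length zero.

\paragraph{Approximate distances}
Labels of size $o(n)$ also exist for all undirected graphs if an additive error
of $2$ is allowed~\cite{GKU}, and \cite{ADKP} extends this to every error
$r\ge2$. Both constructions treat the dense parts of the graph with a dominating
set.

\paragraph{Distance preserving}
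Bollob\'as, Coppersmith and Elkin~\cite{BCE} asked only for the distances that
are at least $D$, and obtained $O(\frac nD\log^2n)$ bits by sampling nodes. The
main theorem of~\cite{ADKP}, on which its other upper bounds rest, lowers this to
$O(\frac nD\log^2D)$. Its proof takes a smaller sample, which misses some paths.
Nodes with many missed paths are declared sick, and two applications of Markov's
inequality show that they are few. Labels then hold distances to the sample, to
the sick nodes and, at healthy nodes, to the far ends of the missed paths.

Kosowski and Viennot~\cite{KV} reduce the number of stored distances per node
from $O(\frac nD\log D)$ to $O(\frac nD)$ for $D$ up to about $\sqrt n$, and to
$O(\log D+\frac nD\log\log D)$ in general. Their longer argument uses random
priorities and the skeletons of shortest-path trees.\footnote{A footnote
in~\cite{ADKP} credits a preprint of~\cite{GKU} with $D$-preserving labels of
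$O(\frac nD\log D)$ bits. The current version of~\cite{GKU} contains no
$D$-preserving scheme.}

\subsection{Related work}
Our labels are hub labels in the sense of Cohen et al.~\cite{CHKZ}. The rule that
selects the hubs is also known. It is the greedy ordering of Abraham et
al.~\cite{ADGW}, proposed for road networks and studied further by Babenko et
al.~\cite{BGKSW}, who also consider a variant that works through distance scales.
The first half of our analysis is the classical estimate for greedy set
cover~\cite{Johnson,Lovasz}. From~\cite{ADKP} we keep the doubling of distance
ranges and, in the two applications, the split into near and far pairs. Nodes
close to a shortest path serve as approximate hubs in both~\cite{ADKP}
and~\cite{GKU}.

\subsection{Our results}
We reprove the three upper bounds of~\cite{ADKP}, and claim no improvement on
the best known label sizes. Our contribution is the observation that the greedy
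rule balances the labels by itself: once $M$ paths remain, no node can acquire
more than $\sqrt{2M}$ further hubs. We have not seen this used for distance
labeling before. Throughout, $\lg x=\max\{1,\log_2x\}$.

\paragraph{Sparse graphs:}
The following bound holds for directed and undirected graphs.

\begin{theorem}\label{thm:sparse}
Graphs with $n\ge2$ nodes and at most $m$ edges have an exact distance labeling
scheme of size
\[
 O\!\left(\frac n\Delta\lg^2\Delta\right),\qquad\text{where }
 \Delta=\frac{\log_2n}{1+\log_2\frac{m+n}{n}}\ .
\]
If $m\le n^{1+o(1)}$, then $\Delta\to\infty$ and the size is $o(n)$.
\end{theorem}

\paragraph{Approximate labeling schemes:}
Here the graph must be undirected. In a directed graph any finite additive error
decides reachability, which takes $\Omega(n)$ bits.

\begin{theorem}\label{thm:additive}
For every integer $r\in[2,n]$, undirected graphs with $n$ nodes have a labeling
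scheme of size
\[
 O\!\left(\frac nr\cdot\frac{\lg^3(r\lg n)}{\lg n}\right)
\]
whose answer for $u,v$ lies between $\dist(u,v)$ and $\dist(u,v)+r$.
\end{theorem}

\paragraph{$D$-preserving labeling schemes:}
This is the main theorem.

\begin{theorem}\label{thm:main}
For every integer $D\in[1,n]$, directed and undirected graphs with $n$ nodes have
a $D$-preserving distance labeling scheme of size $O(\frac nD\lg^2D)$.
\end{theorem}

The proof needs no random sample, no sick and healthy nodes, and no list of missed
pairs. It has one kind of label entry and one decoding rule, covers $D=1$ without
a separate scheme, and uses no outside results. It is complete at the end of
Section~\ref{sec:preserve}.

\section{Preliminaries}

The node set is $V=\{1,\dots,n\}$. An undirected edge counts as two opposite
arcs, and $\dist(u,v)=\infty$ if $v$ cannot be reached from $u$. For each ordered
pair at finite distance we fix an arbitrary shortest path and write $P(u,v)$ for
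its set of nodes, endpoints included. The decoder knows the parameters of the
scheme, such as $n$ and $D$, but not the graph.

\paragraph{Hub labels}
Suppose some ordered pairs $(u,v)$ are each assigned a node $w$, their
\emph{hub}. For each such pair we put the entry $(w,\dist(u,w))$ in the
\emph{out-table} of $u$ and the entry $(w,\dist(w,v))$ in the \emph{in-table} of
$v$, omitting duplicates. The label of a node consists of its two tables. On
query $(u,v)$ the decoder returns
\[
 \min\{a+b : (w,a)\text{ is in the out-table of }u,\
             (w,b)\text{ is in the in-table of }v\},
\]
where $\min\emptyset=\infty$. By the triangle inequality the answer is never
below $\dist(u,v)$. It is exact if the pair has a hub in $P(u,v)$.

\begin{lemma}\label{lem:code}
Let $D\in[1,n]$ be an integer. A table with $k$ entries, all with distances below
$2D$, has a self-delimiting encoding of $O(\frac nD+k\lg D)$ bits.
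\end{lemma}
\begin{proof}
Cut $V$ into $\ceil{n/D}$ blocks of at most $D$ consecutive nodes and go through
them in order. For each entry $(w,a)$ with $w$ in the current block, write a $1$
followed by the position of $w$ in the block and by $a$, using
$\ceil{\log_2 2D}$ bits for each number. End each block with a $0$.
\end{proof}

We may therefore combine several hub assignments by concatenating their labels
and returning the smallest answer.

\section{$D$-preserving distance labeling schemes}\label{sec:preserve}

\begin{definition}
A labeling scheme is \emph{$D$-preserving} if its answer for $(u,v)$ is always at
least $\dist(u,v)$ (possibly $\infty$), and equals $\dist(u,v)$ whenever
$\dist(u,v)\ge D$.
\end{definition}

We first choose hubs for an arbitrary family of large sets. We then apply this to
the shortest paths with lengths in $[D,2D)$, and finally double $D$.

\subsection{A greedy approach}

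The distribution $\mu$ below is uniform everywhere except in
Section~\ref{sec:sparse}. For uniform $\mu$ the hypothesis says that each set has
at least $D$ elements.

\begin{lemma}\label{lem:greedy}
Let $D\in[1,n]$ and let $\mu$ be a probability distribution on $V$. Consider a
list of at most $n^2$ sets $P\subseteq V$, each with $\mu(P)\ge D/n$. One can
choose a hub in each set so that, for every node $u$, the sets containing $u$
have only $O(\frac nD\lg D)$ distinct hubs.
\end{lemma}
\begin{proof}
Call a set \emph{open} until it gets a hub. In each round, pick a node that lies
in the most open sets, and close these sets by making it their hub. Continue
until no set is open.

If $M$ sets are open, their $\mu$-weighted average number per node is at least
$MD/n$, so the round closes at least $MD/n$ of them. Hence after
$T=\ceil{\frac{2n}{D}\ln D}$ rounds, at most $n^2e^{-TD/n}\le n^2/D^2$ sets are
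open.

Fix $u$, and suppose that $k$ of the later rounds close a set containing $u$. At
the start of the $i$th last of these $k$ rounds, $u$ lies in at least $i$ open
sets, since this round and $i-1$ further ones each close such a set. The node
picked lies in at least as many open sets as $u$, so this round closes at least
$i$ sets. Therefore
\[
 k^2/2\ \le\ 1+2+\dots+k\ \le\ n^2/D^2 .
\]
Each round uses one hub, so the sets containing $u$ have at most
$T+k\le T+\sqrt2\,n/D$ distinct hubs.
\end{proof}

\subsection{One range of distances}

\begin{lemma}\label{lem:range}
For every integer $D\in[1,n]$ there are hub labels of size $O(\frac nD\lg^2D)$
that are exact whenever $D\le\dist(u,v)<2D$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:greedy} to the sets $P(u,v)$ of these pairs, each of which
has more than $D$ nodes, and give $(u,v)$ the hub of $P(u,v)$. The paths that
start or end at a node contain that node, so each table has $O(\frac nD\lg D)$
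entries. All stored distances are below $2D$, and Lemma~\ref{lem:code} gives the
size.
\end{proof}

\subsection{Combining the ranges}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine the labels of Lemma~\ref{lem:range} for all thresholds $2^iD\le n$ with
$i\ge0$. No answer is too small, which also settles infinite distances. Every
finite distance of at least $D$ lies in one of the ranges $[2^iD,2^{i+1}D)$ and
is returned exactly. As $\lg(2^iD)\le(i+1)\lg D$, the size is
\[
 O\Bigg(\frac nD\lg^2D\sum_{i\ge0}\frac{(i+1)^2}{2^i}\Bigg)
 =O\!\left(\frac nD\lg^2D\right).\qedhere
\]
\end{proof}

\section{Sparse graphs}\label{sec:sparse}

Theorem~\ref{thm:main} leaves only the short paths. We weight the nodes by degree,
so that heavy paths fit Lemma~\ref{lem:greedy} and light paths are few. The count
of light paths is Kraft's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
If $\Delta<2$, use Theorem~\ref{thm:main} with $D=1$ and give each pair $(u,u)$
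the hub $u$. This takes $O(n)$ bits. Otherwise let $D=\floor{\Delta/2}$ and use
Theorem~\ref{thm:main} for the distances that are at least $D$.

Give each node $w$ the weight $c(w)=\log_2(2+\deg w)$, where $\deg w$ is its
out-degree, and extend $c$ additively to sets. By concavity,
\[
 c(V)\le n\log_2(2+2m/n)=\frac{n\log_2n}{\Delta}\ .
\]
Call a pair with $\dist(u,v)<D$ \emph{heavy} if $c(P(u,v))\ge\frac12\log_2n$, and
\emph{light} otherwise. For $\mu=c/c(V)$, a heavy pair has
$\mu(P(u,v))\ge\Delta/(2n)\ge D/n$. So Lemma~\ref{lem:greedy} supplies hubs for
the heavy pairs, with $O(\frac nD\lg D)$ entries per table.

Give each light pair $(u,v)$ the hub $v$. This adds at most one entry to each
in-table. To bound the out-table of $u$, consider a random walk from $u$ which,
at a node $w$, follows each outgoing arc with probability $2^{-c(w)}$ and stops
with the remaining probability $2\cdot2^{-c(w)}$. If $(u,v)$ is light, the walk
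traces the path $P(u,v)$ and stops at $v$ with probability at least
$2^{-c(P(u,v))}>1/\sqrt n$. These events are disjoint for different $v$, so $u$
gains fewer than $\sqrt n\le n/D$ entries.

All these hubs lie on shortest paths, and all their stored distances are below
$D$. By Lemma~\ref{lem:code} the total size is
$O(\frac nD\lg^2D)=O(\frac n\Delta\lg^2\Delta)$.
\end{proof}

\section{Additive error}

Lemma~\ref{lem:greedy} does not require its sets to be paths. Here we apply it to
neighborhoods of paths.

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Put
\[
 \rho=\floor{r/2},\qquad x=\frac{\lg n}{2\lg(r\lg n)},\qquad
 q=\max\{1,\floor x\},\qquad D=q\rho .
\]
Then $rx/6\le D\le r\lg n$. If $x\ge1$, we have $D^q\le(r\lg n)^x=\sqrt n$. If
$x<1$, we have $D=\rho$. In both cases $D\le n$, and $\frac nD\lg^2D$ is within
the claimed bound. Use Theorem~\ref{thm:main} for the distances that are at least
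$D$.

For a pair with $\dist(u,v)<D$, let $Q(u,v)$ be the set of nodes within distance
$\rho$ of $P(u,v)$. It contains $u$ and $v$. Every $w\in Q(u,v)$ satisfies
\[
 \dist(u,w)+\dist(w,v)\le\dist(u,v)+2\rho
 \qquad\text{and}\qquad \dist(u,w),\ \dist(w,v)<2D .
\]
By Lemma~\ref{lem:code} it thus suffices to choose a hub in each $Q(u,v)$ with
$O(\frac nD\lg D)$ entries per table. Lemma~\ref{lem:greedy} does so for the pairs
with $|Q(u,v)|\ge D$. For each remaining pair, every ball of radius $\rho$
centered on $P(u,v)$ has fewer than $D$ nodes.

\begin{itemize}
\item If $x\ge1$, give the pair the hub $v$. One can go from $u$ to $v$ along
$P(u,v)$ in $q$ jumps of length at most $\rho$, each made from a node whose
radius-$\rho$ ball has fewer than $D$ nodes. For fixed $u$, such jumps reach at
most $D^q\le\sqrt n\le n/D$ nodes. So each out-table gains at most $n/D$ entries,
and each in-table at most one.

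\item If $x<1$, the ball of radius $\rho$ around $u$ has fewer than $\rho$ nodes,
so it is the whole connected component of $u$. Give the pair the smallest node of
this component as its hub. Each table gains at most one entry.\qedhere
\end{itemize}
\end{proof}

\end{document}
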